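\documentclass[11pt]{article}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
{\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}}

\newcommand{\E}{\mathbb{E}}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\opt}{\mathit{opt}}
\newcommand{\Move}{\mathsf{Move}}
\newcommand{\Cut}{\mathsf{Cut}}
\newcommand{\hx}{\hat x}
\newcommand{\ka}{\kappa}
\newcommand{\Ld}{\Lambda}

\title{From Maximum Error to Total Error:\\ Approximation Algorithms for Top-$\ell$ Tree Fitting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the \emph{top-$\ell$ tree fitting} problem. The input is a table of measured distances between $n$ points and an integer $\ell$. The task is to find a tree metric, or an ultrametric, that minimizes the sum of the $\ell$ largest additive errors. Constant-factor approximations were known at the two ends of this family, the maximum error and the total error. We give a randomized $O(1)$-approximation algorithm for every $\ell$, with an absolute constant. The LP relaxation that yields the result for total error has an unbounded integrality gap here. We instead round two metric-labeling LPs, which reduces fitting with an error tolerance to fitting without one. The same reduction handles noise together with outliers: if some tree metric or ultrametric is within $t$ of all but $k$ measurements, we find one that is within $O(t)$ of all but $O(k)$ of them.
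\end{abstract}

\section{Introduction}
We study the following version of the \emph{numerical taxonomy} problem of Cavalli-Sforza and Edwards~\cite{CE67}. We have a set $V$ of $n$ points and a measured distance $D_p\geq 0$ for every pair $p=uv$ of distinct points. The measurements need not obey the triangle inequality. A \emph{tree metric} is obtained by mapping $V$ to the vertices of a tree with nonnegative edge lengths and taking path lengths. An \emph{ultrametric} is a function $U$ on pairs with $U_{uw}\leq\max\{U_{uv},U_{vw}\}$ for all distinct $u,v,w$. Distances may be zero. For a nonnegative vector $e$, let $\tp_\ell(e)$ be the sum of its $\ell$ largest entries. In top-$\ell$ fitting, we seek a tree metric (or an ultrametric) $T$ that minimizes
\[
\tp_\ell\bigl(|T-D|\bigr),\qquad\text{where } |T-D|:=\bigl(|T_p-D_p|\bigr)_p .
\]

The case $\ell=1$ is $L_\infty$-fitting, and the case $\ell=\binom n2$ is $L_1$-fitting. Values in between model data in which every measurement is slightly wrong and a few are badly wrong. On such data, the $L_\infty$ objective sees only the worst measurement, while the $L_1$ objective can be dominated by the slight errors.

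Both ends are well understood. For $L_\infty$, Farach, Kannan and Warnow~\cite{FKW95} compute an optimal ultrametric, and Agarwala et al.~\cite{ABFPT99} give a $3$-approximation for tree metrics. For $L_1$, Ailon and Charikar~\cite{AC11} obtained the ratio $O(\log n\log\log n)$ by region growing. Cohen-Addad et al.~\cite{CDKPT24} improved this to a constant, and An et al.~\cite{AKLL25} reduced the constant. The $L_1$ problem is APX-hard~\cite{CDKPT24}. Between the ends, the main general tool has been the rounding of~\cite{AC11}, and the lack of constant factors in this range is pointed out in~\cite{CDKPT24}. That discussion concerns $L_p$ norms. The top-$\ell$ norms are the other standard way to span the range, and we know of no earlier constant-factor algorithm that covers them.

There is also work on outliers. Minimizing the number of pairs that are not fitted exactly ($L_0$-fitting) admits constant-factor approximations for ultrametrics~\cite{CFLM25,CG24,AKLL25} and tree metrics~\cite{Kip23}, but these allow no noise on the other pairs. Sidiropoulos, Wang and Wang~\cite{SWW17} allow noise and discard \emph{points} rather than pairs; their algorithm for ultrametrics inflates the noise by a factor $O(\log n)$.

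We give an $O(1)$-approximation for top-$\ell$ fitting for all $\ell$, and an $\bigl(O(1),O(1)\bigr)$ bicriteria approximation for fitting with noise and outlier pairs. Section~\ref{ultra} treats ultrametrics and contains the main argument. Section~\ref{tree} extends both results to tree metrics. Our constants are large, and we have not tried to reduce them. Our results do not cover $L_p$ norms with $1<p<\infty$ or general ordered norms.

\subsection{Relationship with the work of Cohen-Addad et al.~\cite{CDKPT24}}
The $L_1$ algorithm of~\cite{CDKPT24} clusters each distance level separately, and then reconciles the levels using the LP of~\cite{AC11}. It relies on the fact that, at every level, every pair asks to be either together or apart. Under the top-$\ell$ objective, a pair whose distance is close to the level asks for nothing. This is a real obstacle: the LP then has an unbounded integrality gap (Theorem~\ref{gap}).

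We also cluster each level and reconcile afterwards, and we use their algorithm as a black box for the second task. What is new is how the levels are clustered, and the proof that the resulting clusterings are close to a single hierarchy. Our clustering step uses the metric-labeling rounding of Kleinberg and Tardos~\cite{KT02}, with points as labels. Munagala, Sankar and Taylor~\cite{MST23} used this rounding earlier for probabilistic embeddings into ultrametrics.

\section{The setting with ultrametrics}\label{ultra}
In this section we allow $D$ and ultrametrics to take arbitrary real values, as Section~\ref{tree} needs this. Truncating an ultrametric to the interval $[\min_pD_p,\max_pD_p]$ gives an ultrametric and increases no error, so nothing is lost when $D\geq0$. We write $(a)^+=\max\{a,0\}$, and $\opt$ for the optimal top-$\ell$ cost.

We use two known ways to replace $\tp_\ell$ by a sum. Part (i) below is the threshold proxy of Chakrabarty and Swamy~\cite{CS18} for ordered $k$-median (see also~\cite{BSS18}). Part (ii) is from Ogryczak and Tamir~\cite{OT03}.

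\begin{claim}\label{proxy}
Let $e$ be a nonnegative vector.
(i) If $t\geq\tp_\ell(e)/\ell$, then $\sum_{p:e_p>t}e_p\leq\tp_\ell(e)$.
(ii) For all $s\geq0$, we have $\tp_\ell(e)\leq\ell s+\sum_p(e_p-s)^+$, with equality when $s$ is the $\ell$-th largest entry.
\end{claim}

\begin{proof}
In (i), fewer than $\ell$ entries exceed $t$. For (ii), apply $e_p\leq s+(e_p-s)^+$ to the $\ell$ largest entries.
\end{proof}

Part (ii) suggests how to adapt the LP of~\cite{AC11}. Over all $s\geq0$ and all families $(x^h)_{h\geq0}$ of $[0,1]$-valued pseudometrics that are non-increasing in $h$, minimize
\begin{equation}\label{natural}
\ell s+\sum_p\Bigl(\int_{h>D_p+s}x^h_p\,dh+\int_{0\leq h<D_p-s}(1-x^h_p)\,dh\Bigr).
\end{equation}
An ultrametric $U$ corresponds to taking $x^h_p=1$ if $U_p>h$ and $x^h_p=0$ otherwise. The following theorem is proved in Appendix~\ref{app}.

\begin{theorem}\label{gap}
The ratio between $\opt$ and the minimum of \eqref{natural} is unbounded.
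\end{theorem}

Nevertheless, the problem has a constant-factor approximation. All our algorithms are randomized and run in expected polynomial time.

\begin{theorem}\label{topthm}
Given $D$ and $\ell$, we can compute an ultrametric $U$ with $\E\bigl[\tp_\ell(|U-D|)\bigr]=O(\opt)$.
\end{theorem}

\begin{theorem}\label{outthm}
Given $D$ and $t>0$, we can compute an ultrametric $U$ with the following property. If some ultrametric has error at most $t$ on all but $k$ pairs, then the expected number of pairs on which $U$ has error more than $8t$ is $O(k)$.
\end{theorem}

Both theorems follow from one reduction. It moves each measurement by $O(t)$ onto a grid, in such a way that the small errors of a good ultrametric disappear and essentially only its large errors remain.

\begin{theorem}\label{main}
Let $\psi(r)=r$ or $\psi(r)=\min\{r,1\}$. Given $D$ and $t>0$, we can compute an integer-valued $D'$ with $|8tD'_p-D_p|\leq 8t$ for all $p$, such that the following holds for every ultrametric $U^*$. Writing $e=|U^*-D|$,
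\[
\E\Bigl[\min_H\sum_p\psi\bigl(|H_p-D'_p|\bigr)\Bigr]=O(\Ld),\qquad\text{where }\ \Ld:=\sum_{p:\,e_p>t}\psi\bigl(\lceil e_p/t\rceil\bigr),
\]
and $H$ ranges over integer-valued ultrametrics.
\end{theorem}

We combine this with two published results. Given $D'$, one can compute in deterministic polynomial time an ultrametric $\hat H$ for which $\sum_p|\hat H_p-D'_p|$ is within a constant factor of the minimum~\cite[Theorem 1]{CDKPT24}. The same is true for the objective $|\{p:\hat H_p\neq D'_p\}|$~\cite{CFLM25}. (These results assume positive input, which we can arrange by a translation.)

\begin{proof}[Proof of Theorem~\ref{topthm}]
Compute the optimal $L_\infty$ error $\delta$ using~\cite{FKW95}. If $\delta=0$, return $D$. Otherwise $\delta\leq\opt\leq\ell\delta$. We try $B=2^i\delta$ for $i=0,\ldots,\lceil\log_2\ell\rceil$ and keep the best result, so we may assume that $\opt\leq B\leq2\,\opt$. Apply Theorem~\ref{main} with $t=B/\ell$ and $\psi(r)=r$. For an optimal $U^*$, Claim~\ref{proxy}(i) gives $\Ld\leq2\,\opt/t\leq2\ell$. So the $L_1$ algorithm finds $\hat H$ with $\E\sum_p|\hat H_p-D'_p|=O(\ell)$. Return $U=8t\hat H$. Since $|U_p-D_p|\leq8t+8t|\hat H_p-D'_p|$, its expected cost is $O(\ell t)=O(\opt)$.
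\end{proof}

\begin{proof}[Proof of Theorem~\ref{outthm}]
Apply Theorem~\ref{main} with $\psi(r)=\min\{r,1\}$, so that $\Ld\leq k$. The $L_0$ algorithm finds $\hat H$ that differs from $D'$ on $O(k)$ pairs in expectation. On all other pairs, $U=8t\hat H$ has error at most $8t$.
\end{proof}

\begin{remark}
The tolerance in Theorem~\ref{outthm} has to be relaxed. Take a correlation-clustering instance on a general graph. Let $t=1$, and let $D_p$ be $1$ on positive edges, $3.5$ on negative edges, and $2$ on non-edges. A clustering gives an ultrametric with values $2$ and $2.5$ whose errors above $t$ are exactly its disagreements. Conversely, cutting an ultrametric at height $2$ gives a clustering whose disagreements all have error above $t$. Under the Unique Games Conjecture, this problem is NP-hard to approximate within any constant~\cite{DEFI06,CKKRS06}.
\end{remark}

\subsection{Proof of Theorem~\ref{main}}
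Scale so that $t=1$, and translate $D$ by a multiple of $8$ so that all its values lie in $(0,8L]$ for an integer $L$. The \emph{levels} are $j=0,\ldots,L-1$. For a pair $p$, define the integers $J(p)$ and $\nu(p)$ by
\[
8J(p)<D_p\leq8J(p)+8,\qquad \nu(p)=\min\{j:\ D_p\leq8j+2\}.
\]
We will set $D'_p$ to $J(p)$ or $J(p)+1$, according to a clustering computed for level $J(p)$. Either choice satisfies $|8D'_p-D_p|\leq8$.

The function $\psi$ is non-decreasing and concave, with $\psi(0)=0$ and $\psi(1)=1$. In particular, it is subadditive. Let $\beta_r=\psi(r+1)-\psi(r)$, so $1=\beta_0\geq\beta_1\geq\cdots\geq0$. A \emph{chain} is a sequence $x^0\geq x^1\geq\cdots$ of pseudometrics on $V$ with $x^j=0$ for $j\geq L$. Define
\[
\Phi(x)=\sum_p\sum_{r\geq0}\beta_r\,x^{\nu(p)+r}_p .
\]
This charges a pair for staying apart above its measured distance.

To keep distant points apart, we label each point by a point whose neighborhood should contain its cluster. Let $B_h(v)=\{v\}\cup\{u:D_{uv}\leq h\}$ and $N_j(a)=B_{8j+4}(a)$. Say that label $a$ \emph{fits} $v$ at level $j$ if
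\[
|B_{8j+6}(v)\cap N_j(a)|\geq\tfrac23|N_j(a)|\qquad\text{and}\qquad|B_{8j+2}(v)|\leq2|N_j(a)|.
\]
The \emph{price} of $v$ at level $j$ is $g_j(v)=|\{u\neq v:\ 8j<D_{uv}\leq8j+2\}|$. Let $c_j(v,a)=0$ if $a$ fits $v$ at level $j$, and $c_j(v,a)=g_j(v)$ otherwise.

We use the rounding of~\cite{KT02} in the following form. Given a probability vector $y_v$ on the labels for each $v$, one can sample a labeling $\lambda$ with $\Pr[\lambda(v)=a]=y_{va}$ and $\Pr[\lambda(u)\neq\lambda(v)]\leq\|y_u-y_v\|_1$ for all $u,v,a$.

\begin{enumerate}[label=A\arabic*., topsep=0.5ex, itemsep=0.5ex]
\item \textbf{Labeling.} Solve the following LP, in which $x$ is a $[0,1]$-valued chain and each $y^j_v$ is a probability vector on $V$.
\begin{equation}
\min\ \ \Phi(x)+\sum_{j,v,a}c_j(v,a)\,y^j_{va}\qquad\text{s.t.}\quad\tfrac12\|y^j_u-y^j_v\|_1\leq x^j_{uv}\quad\forall j,u,v.\tag{P$_1$}\label{P1}
\end{equation}
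Round each $y^j$ to a labeling $\lambda_j:V\to V$.

\item \textbf{Dropping points.} Call $uv$ a \emph{conflict} at level $j$ if $\lambda_j(u)=\lambda_j(v)$ and $8j+8<D_{uv}\leq8j+10$. Solve the following LP, in which $\hx$ is a $[0,1]$-valued chain and $s^j_v\in[0,1]$.
\begin{align}
\min\quad&\Phi(\hx)+\sum_{j,v}g_j(v)\,s^j_v+\sum_j\ \sum_{\text{conflicts $uv$ at level $j$}}(1-s^j_u-s^j_v)^+\tag{P$_2$}\label{P2}\\
\text{s.t.}\quad&|s^j_u-s^j_v|\leq\hx^j_{uv}\qquad\text{whenever }\lambda_j(u)=\lambda_j(v).\notag
\end{align}
For each $j$, pick $\tau_j$ uniformly from $(0,\frac12]$. A point $v$ is \emph{dropped} at level $j$ if $s^j_v\geq\tau_j$, and \emph{kept} otherwise.

\item \textbf{Output.} For $p=uv$ and $j=J(p)$, set $D'_p=j$ if $u$ and $v$ are both kept at level $j$ and $\lambda_j(u)=\lambda_j(v)$. Otherwise set $D'_p=j+1$.
\end{enumerate}

The number of levels may be exponential, but all except $O(n^2)$ of them have no distance in $(8j,8j+10]$. Such a level has no prices and no conflicts. There we may give all points the same label, drop nobody, and put $x^j=x^{j+1}$ and $\hx^j=\hx^{j+1}$, without increasing either objective. After this substitution both LPs have polynomial size.

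\paragraph{Analysis.}
Fix $U^*$, truncated to the range of $D$; truncation does not increase $\Ld$. Call $p$ \emph{bad} if $e_p>1$ and \emph{good} otherwise, and let $d(v)$ be the number of bad pairs containing $v$. There are at most $\Ld$ bad pairs. Let $\Pi(h)$ be the partition of $V$ in which $u,v$ are together if and only if $U^*_{uv}\leq h$. We will often use that $p$ is bad if $D_p\leq h$ and $\Pi(h+1)$ separates $p$, or if $D_p>h+1$ and $\Pi(h)$ does not separate $p$.

We first bound the values of the two LPs. Call $v$ \emph{weak} at level $j$ if $|B_{8j+2}(v)|\leq12\,d(v)$.

\begin{claim}\label{weak}
$\sum_j\sum_{v\text{ weak at level }j}g_j(v)\leq24\Ld$.
\end{claim}

\begin{proof}
Let $j^*$ be the highest level at which $v$ is weak. The prices $g_j(v)$ with $j\leq j^*$ count disjoint subsets of $B_{8j^*+2}(v)$, so they add up to at most $12\,d(v)$. Finally, $\sum_vd(v)\leq2\Ld$.
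\end{proof}

Let $x^*$ be the chain in which $x^{*j}_p$ is $1$ if $\Pi(8j+3)$ separates $p$, and $0$ otherwise. A pair $p$ contributes $\psi(q)$ to $\Phi(x^*)$, where $q$ is the number of $r\geq0$ with $U^*_p>8(\nu(p)+r)+3$. If $q\geq1$, then $e_p>8(q-1)+1\geq q$, so $p$ is bad. Hence $\Phi(x^*)\leq\Ld$.

\begin{lemma}\label{lp1}
The optimal value of \eqref{P1} is at most $25\Ld$.
\end{lemma}

\begin{proof}
At level $j$, label each class $M$ of $\Pi(8j+3)$ by a point $a\in M$ with smallest $d(a)$. Together with $x^*$, this is feasible. By Claim~\ref{weak}, it suffices to show that $a$ fits every $v\in M$ that is not weak.

Every $u\in B_{8j+2}(v)\setminus M$ forms a bad pair with $v$. So $12\,d(v)<|B_{8j+2}(v)|\leq|M|+d(v)$. Every $u\in M\setminus N_j(a)$ forms a bad pair with $a$, and $d(a)\leq d(v)$. So $|N_j(a)|\geq|M|-d(v)>10\,d(v)$. It follows that $|B_{8j+2}(v)|\leq|N_j(a)|+2d(v)\leq2|N_j(a)|$.

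Now let $u\in N_j(a)\setminus B_{8j+6}(v)$. If $u$ lies in the class of $\Pi(8j+5)$ containing $M$, then $uv$ is bad, and otherwise $ua$ is bad. So there are at most $2d(v)\leq|N_j(a)|/3$ such points.
\end{proof}

\begin{lemma}\label{lp2}
For any labelings $\lambda_j$, the optimal value of \eqref{P2} is at most $26\Ld+\sum_{j,v}c_j(v,\lambda_j(v))$.
\end{lemma}

\begin{proof}
Take $\hx=x^*$. Set $s^j_v=0$ if the class of $v$ in $\Pi(8j+7)$ contains more than half of $N_j(\lambda_j(v))$, and $s^j_v=1$ otherwise. Two points with the same label and the same class in $\Pi(8j+3)$ get the same value, so this is feasible.

If both ends of a conflict at level $j$ have value $0$, then they lie in one class of $\Pi(8j+7)$, so the pair is bad. A pair is a conflict at no more than one level. Hence the last sum in \eqref{P2} is at most $\Ld$.

Suppose $s^j_v=1$, and let $a=\lambda_j(v)$. If $a$ does not fit $v$, then $g_j(v)=c_j(v,a)$. If it does, then at least $(\frac23-\frac12)|N_j(a)|$ points lie in $B_{8j+6}(v)$ but outside the class of $v$ in $\Pi(8j+7)$. Each forms a bad pair with $v$. Thus $d(v)\geq|N_j(a)|/6\geq|B_{8j+2}(v)|/12$, and $v$ is weak. Claim~\ref{weak} bounds the total price of such points.
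\end{proof}

It remains to exhibit an ultrametric $H$ close to $D'$. The algorithm never computes $H$, so we are free to build it from $U^*$.

Let $K_j=\Pi(8j+1)$, and let $K_j(v)$ be the class of $v$. Note that $K_{-1}$ consists of singletons and $K_L=\{V\}$. Let $\ka(p)\in\{0,\ldots,L\}$ be the least $j$ such that $K_j$ does not separate $p$. Define a partition $\Gamma_j$ for each level $j$ as follows.
\begin{itemize}[nosep]
\item Two kept points are together if they have the same label and the same class in $K_{j+1}$.
\item Two dropped points are together if they have the same class in $K_j$.
\item A kept point and a dropped point are never together.
\end{itemize}
Then $\Gamma_j$ refines $K_{j+1}$. Say that a conflict \emph{survives} if both its ends are kept at its level. Let $W$ be the number of surviving conflicts plus $\sum_j\sum_{v\text{ dropped at level }j}g_j(v)$. With $x,\hx$ the optimal LP solutions, define the deterministic chain $z=x+\E[\hx]$, and let
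\[
X=\sum_p\sum_{r\geq0}\beta_r\,z_p^{\ka(p)+r}.
\]

\begin{lemma}\label{round}
(i) If $\ka(p)\leq j$, then $\Gamma_j$ separates $p$ with probability at most $2z^j_p$.
(ii) $X+\E[W]\leq129\Ld$.
\end{lemma}

\begin{proof}
In (i), separation requires that the labels differ, or that they agree and exactly one end is dropped. These events have probability at most $2x^j_p$ and $2\,\E[\hx^j_p]$ respectively.

For (ii), condition on the labelings. A point is dropped with probability at most $2s^j_v$. A conflict survives with probability $(1-2\max\{s^j_u,s^j_v\})^+\leq(1-s^j_u-s^j_v)^+$. So $\E[\Phi(\hx)+W]$ is at most twice the expected value of \eqref{P2}. By Lemmas~\ref{lp1} and~\ref{lp2}, this is at most $2(26+25)\Ld$. Therefore $\Phi(z)+\E[W]\leq127\Ld$.

We now compare $X$ with $\Phi(z)$. A pair with $\ka(p)\geq\nu(p)$ contributes no more to $X$ than to $\Phi(z)$. Suppose $q=\nu(p)-\ka(p)\geq1$. Then $e_p>8(q-1)+1\geq q$, so $p$ is bad. As $z\leq2$ and $\beta$ is non-increasing, $p$ contributes at most $2\psi(q)$ more to $X$ than to $\Phi(z)$. Hence $X\leq\Phi(z)+2\Ld$.
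\end{proof}

\paragraph{Making the partitions nested.}
We could make the $\Gamma_j$ nested by intersecting each with all higher ones. But a pair that was joined long ago in $U^*$ would then risk being separated at each of many levels. To limit this, we first move some old clusters of $U^*$ into a single class of $\Gamma_j$. Moving a point $v$ will harm only its pairs with the set
\[
F_j(v)=K_{j+1}(v)\setminus K_{j-1}(v)=\{u\neq v:\ \ka(uv)\in\{j,j+1\}\}.
\]
Let $m_j(v)=|F_j(v)|$. We choose the clusters so as to balance this harm against the cost of separating old pairs.

Fix a level $j$, which we omit from some notation. For $0\leq i\leq j-1$, let
\[
w_i(v)=\beta_{j-1-i}\,|K_i(v)|,\qquad S_i(v)=w_i(v)+\cdots+w_{j-1}(v),
\]
and let $S_j(v)=0$. The quantities $w_i$, $S_i$, $S_{i+1},\ldots,S_j$ and the set $F_j$ are the same for all points in a class of $K_i$. The random choices below are independent of the algorithm.

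\begin{enumerate}[label=H\arabic*., topsep=0.5ex, itemsep=0.5ex]
\item \textbf{Atoms.} Pick $\theta$ uniformly from $[0,1)$. The \emph{index} of $v$ is the largest $i\in\{0,\ldots,j-1\}$ with $S_i(v)>\theta\,m_j(v)$, and the \emph{atom} of $v$ is $K_i(v)$. If there is no such $i$, the atom is $\{v\}$. All points of an atom have the same index, so the atoms partition $V$.

\item \textbf{Moving.} Pick a uniformly random representative in each atom. Let $\Gamma'_j$ put two points together if their representatives are together in $\Gamma_j$. Call $v$ \emph{moved} at level $j$ if $\Gamma_j$ separates $v$ from its representative.
\end{enumerate}

Having done this at every level, let $H_p$ be the least $h\geq0$ such that no $\Gamma'_j$ with $h\leq j\leq L-1$ separates $p$. This is an integer-valued ultrametric. Each $\Gamma'_j$ refines $K_{j+1}$, and $\Gamma'_j$ agrees with $\Gamma_j$ on pairs of unmoved points. Define
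\[
\Move=\sum_j\ \sum_{v\text{ moved at level }j}m_j(v),\qquad
\Cut(p)=\sum_{j\geq\ka(p):\ \Gamma'_j\text{ separates }p}\psi\bigl(j-\ka(p)+1\bigr),
\]
and $\Cut=\sum_p\Cut(p)$.

\begin{lemma}\label{charge}
$\sum_p\psi(|H_p-D'_p|)\leq3\Ld+2(\Cut+\Move+W)$.
\end{lemma}

\begin{proof}
Fix $p$, and write $\ka=\ka(p)$ and $J=J(p)$. If $\Cut(p)>0$, then $H_p>\ka$ and $1\leq\psi(H_p-\ka)\leq\Cut(p)$. If $\Cut(p)=0$, then $H_p\in\{\ka-1,\ka\}$, because $\Gamma'_j$ refines $K_{j+1}$.

Suppose $p$ is bad. Since $|8\ka-U^*_p|\leq7$, we have $|\ka-D'_p|\leq(e_p+15)/8\leq2e_p$. By subadditivity, $p$ costs at most $\Cut(p)+3\psi(\lceil e_p\rceil)$.

Suppose $p$ is good. Then $\ka\in\{J,J+1\}$, so $|\ka-D'_p|\leq1$. If $\Cut(p)>0$, then $p$ costs at most $2\,\Cut(p)$. If $\Cut(p)=0$, then $p$ costs at most $2$, and it suffices to show that $H_p=D'_p$ unless $p$ is counted in $\Move$ or $W$. A pair with an end moved at level $\ka-1$ or $\ka$ is counted in $\Move$, so assume that this does not happen.

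\emph{Case $\ka=J+1$.} Here $H_p=J$ if $\Gamma_J$ does not separate $p$, and $H_p=J+1$ otherwise. The ends of $p$ are together in $K_{J+1}$ and apart in $K_J$. So they are together in $\Gamma_J$ exactly when both are kept and have the same label. Thus $H_p=D'_p$.

\emph{Case $\ka=J$.} As $p$ is good, $8J<D_p\leq8J+2$. As $\Cut(p)=0$, the ends of $p$ are together in $\Gamma_J$. If they are dropped at level $J$, then $p$ is counted in their prices, and hence in $W$. Otherwise $D'_p=J$. Then $H_p\neq D'_p$ only if $J\geq1$ and the ends are together in $\Gamma_{J-1}$. They are apart in $K_{J-1}$, so they must be kept and have the same label at level $J-1$. This makes $p$ a surviving conflict at level $J-1$.
\end{proof}

To bound $\Move$ and $\Cut$, fix $j$ again, and let
\[
\omega_i(v)=\min\{S_i(v),m_j(v)\}-\min\{S_{i+1}(v),m_j(v)\}=m_j(v)\cdot\Pr[v\text{ has index }i].
\]
We have $\omega_i(v)\leq w_i(v)$, with equality if $S_i(v)\leq m_j(v)$. Also $\sum_i\omega_i(v)\leq m_j(v)$, and $\omega_i$ is constant on each class of $K_i$. Define
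\[
\Theta_j=\sum_v\sum_{i=0}^{j-1}\frac{\omega_i(v)}{|K_i(v)|}\sum_{u\in K_i(v)}z^j_{uv}.
\]
The next lemma is the reason that the number of levels does not appear in our bounds.

\begin{lemma}\label{theta}
$\sum_j\Theta_j\leq10X$.
\end{lemma}

\begin{proof}
Split $\Theta_j$ into two parts by writing $z^j=(z^j-z^{j+1})+z^{j+1}$.

The first part telescopes. Since $\omega_i(v)/|K_i(v)|\leq\beta_{j-1-i}$, a pair $p$ with $\ka(p)<j$ has coefficient at most $2\sum_{i=\ka(p)}^{j-1}\beta_{j-1-i}=2\psi(j-\ka(p))$ in $\Theta_j$. Other pairs do not appear. So the first parts add up to at most
\[
2\sum_p\sum_{j>\ka(p)}\psi\bigl(j-\ka(p)\bigr)\bigl(z^j_p-z^{j+1}_p\bigr)=2\sum_p\sum_{r\geq0}\beta_r\,z_p^{\ka(p)+1+r}\leq2X .
\]

The second part is charged to the pairs that $U^*$ joins at level $j$ or $j+1$. Points with $m_j(v)=0$ contribute nothing. For the others, let $\sigma(v)$ be the average of $z^{j+1}_{vv'}$ over $v'\in F_j(v)$. If $u\in K_i(v)$ with $i\leq j-1$, then $F_j(u)=F_j(v)$, and the triangle inequality gives $z^{j+1}_{uv}\leq\sigma(u)+\sigma(v)$. As $\omega_i$ is constant on classes of $K_i$, the second part of $\Theta_j$ is at most
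\[
2\sum_v\sum_i\omega_i(v)\sigma(v)\leq2\sum_vm_j(v)\sigma(v)=4\sum_{p:\,\ka(p)\in\{j,j+1\}}z^{j+1}_p\leq4\sum_{p:\,\ka(p)\in\{j,j+1\}}z^{\ka(p)}_p .
\]
Each pair occurs here for at most two values of $j$, and $\beta_0=1$. So the second parts add up to at most $8X$.
\end{proof}

\begin{lemma}\label{movecut}
$\E[\Move]\leq20X$ and $\E[\Cut]\leq82X$.
\end{lemma}

\begin{proof}
Let $\Move_j$ be the contribution of level $j$ to $\Move$. Given that $v$ has index $i$, its representative is uniform in $K_i(v)$. By Lemma~\ref{round}(i), $v$ is then moved with probability at most the average of $2z^j_{uv}$ over $u\in K_i(v)$. A point without an index is never moved. Hence $\E[\Move_j]\leq2\Theta_j$, and Lemma~\ref{theta} gives the first bound.

Now consider the contribution of level $j$ to $\Cut$. A pair separated by $\Gamma'_j$ is separated by $\Gamma_j$ or has a moved end. So the pairs with $\ka(p)=j$ contribute at most $2\sum_{p:\ka(p)=j}z^j_p+\E[\Move_j]$ in expectation.

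For $\ka(p)<j$, we have $\psi(j-\ka(p)+1)\leq2\psi(j-\ka(p))=2\sum_{i=\ka(p)}^{j-1}\beta_{j-1-i}$. So these pairs contribute at most $2Y$, where
\[
Y=\sum_{i=0}^{j-1}\beta_{j-1-i}\cdot\bigl|\{p:\ \ka(p)\leq i,\ \Gamma'_j\text{ separates }p\}\bigr| .
\]
A class of $K_i$ with $S_i>m_j$ always lies inside an atom, so $\Gamma'_j$ does not split it. On the remaining classes, $\beta_{j-1-i}=\omega_i(v)/|K_i(v)|$. By Lemma~\ref{round}(i), the pairs in these classes that $\Gamma_j$ separates add at most $\Theta_j$ to $\E[Y]$. The pairs in these classes that contain a given moved point $v$ add at most $\sum_{i:S_i(v)\leq m_j(v)}w_i(v)\leq m_j(v)$ to $Y$. Therefore $\E[Y]\leq\Theta_j+\E[\Move_j]$.

Summing over $j$ gives $\E[\Cut]\leq2X+2\sum_j\Theta_j+3\,\E[\Move]\leq82X$.
\end{proof}

Lemmas~\ref{charge}, \ref{movecut} and~\ref{round}(ii) together give
\[
\E\sum_p\psi\bigl(|H_p-D'_p|\bigr)\leq3\Ld+204\bigl(X+\E[W]\bigr)=O(\Ld),
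\]
which proves Theorem~\ref{main}. \qed

\section{The general tree-metric case}\label{tree}
We now assume that $D\geq0$ and fit an arbitrary tree metric.

\begin{theorem}\label{treethm}
(i) Given $D$ and $\ell$, we can compute a tree metric whose expected top-$\ell$ cost is within an absolute constant factor of the best possible.
(ii) Given $D$ and $t>0$, we can compute a tree metric $T$ with the following property. If some tree metric has error at most $t$ on all but $k$ pairs, then the expected number of pairs on which $T$ has error more than $33t$ is $O(k)$.
\end{theorem}

We follow the reduction of Agarwala et al.~\cite{ABFPT99}, which fixes a root and subtracts the distances to it; see also~\cite{CDKPT24,Kip23}. Our objectives need a version that bounds the error pair by pair, so we give the proof.

Fix a root $a\in V$. Let $r_a=0$ and $r_u=D_{au}$ for $u\neq a$, and define $D^a_{uv}=\frac12(D_{uv}-r_u-r_v)$. Let $T^*$ be any tree metric and $e=|T^*-D|$. With the convention $e_{aa}=0$, put $e^a_{uv}=e_{uv}+e_{au}+e_{av}$.

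\begin{lemma}\label{root}
(i) Some ultrametric $U^*$ satisfies $|U^*-D^a|\leq e^a/2$ on every pair.
(ii) From any ultrametric $U$, and without knowing $T^*$, we can compute a tree metric $T$ with $|T-D|\leq2|U-D^a|+3e^a$ on every pair.
\end{lemma}

\begin{proof}
Root the tree of $T^*$ at $a$, and let $G^*_{uv}=\frac12(T^*_{au}+T^*_{av}-T^*_{uv})$ be the depth of the lowest common ancestor of $u$ and $v$. Then $U^*=-G^*$ is an ultrametric, and it satisfies (i).

For (ii), let $G_{uv}$ be the point of the interval $I_{uv}=[0,\min\{r_u,r_v\}]$ closest to $-U_{uv}$. That is, $G_{uv}=\max\{0,\min\{-U_{uv},r_u,r_v\}\}$. This function satisfies $G_{uw}\geq\min\{G_{uv},G_{vw}\}$. Take a segment $[0,r_u]$ for each $u$, with $u$ at its far end, and glue the segments of $u$ and $v$ along $[0,G_{uv}]$. The result is a tree with $T_{uv}=r_u+r_v-2G_{uv}$, so $|T_{uv}-D_{uv}|=2|G_{uv}+D^a_{uv}|$.

Since $0\leq G^*_{uv}\leq\min\{T^*_{au},T^*_{av}\}$, the number $G^*_{uv}$ is within $e^a_{uv}$ of $I_{uv}$. By (i), $-D^a_{uv}$ is then within $\frac32e^a_{uv}$ of $I_{uv}$. Projection onto an interval does not increase distances, so $|G_{uv}+D^a_{uv}|\leq|U_{uv}-D^a_{uv}|+\frac32e^a_{uv}$.
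\end{proof}

\begin{lemma}\label{goodroot}
(i) Some root $a$ has $\tp_\ell(e^a)\leq3\tp_\ell(e)$.
(ii) If $e_p>t$ for at most $k$ pairs, then some root $a$ has $e^a_p>3t$ for at most $3k$ pairs.
\end{lemma}

\begin{proof}
For a nonnegative function $\phi$ on pairs, with $\phi_{aa}=0$, the average over $a$ of $\sum_{uv}(\phi_{uv}+\phi_{au}+\phi_{av})$ is $\bigl(1+\frac{2(n-1)}n\bigr)\sum_p\phi_p\leq3\sum_p\phi_p$. For (ii), let $\phi_p$ indicate whether $e_p>t$. For (i), let $s$ be the $\ell$-th largest entry of $e$, and let $\phi_p=(e_p-s)^+$. Then $(e^a_{uv}-3s)^+\leq\phi_{uv}+\phi_{au}+\phi_{av}$. By Claim~\ref{proxy}(ii), some $a$ has $\tp_\ell(e^a)\leq3\ell s+3\sum_p\phi_p=3\tp_\ell(e)$.
\end{proof}

\paragraph{Proof of Theorem~\ref{treethm}.}
We try every root and keep the best tree, so it is enough to analyze the root $a$ given by Lemma~\ref{goodroot}.

For (i), let $T^*$ be optimal. By Lemmas~\ref{root}(i) and~\ref{goodroot}(i), some ultrametric fits $D^a$ with top-$\ell$ cost at most $\frac32\tp_\ell(e)$. Apply Theorem~\ref{topthm} to $D^a$ to get $U$, and then Lemma~\ref{root}(ii) to get $T$. We obtain
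\[
\E\bigl[\tp_\ell(|T-D|)\bigr]\leq2\,\E\bigl[\tp_\ell(|U-D^a|)\bigr]+9\tp_\ell(e)=O(\tp_\ell(e)).
\]

For (ii), some ultrametric is within $\frac32t$ of $D^a$ on all but $3k$ pairs. Theorem~\ref{outthm} gives $U$ that is within $12t$ of $D^a$ on all but $O(k)$ pairs in expectation. Outside these pairs and the pairs with $e^a_p>3t$, the error of $T$ is at most $24t+9t=33t$. \qed

\appendix
\section{Proof of Theorem~\ref{gap}}\label{app}
Fix an integer $m\geq8$. Let $R_0=1$ and $R_j=m^2\,3^{R_{j-1}}R_{j-1}$ for $j\geq1$, and let $b=3\cdot2^{R_{2m-1}}$. Take a connected cubic graph on $n$ vertices with girth more than $b$; such graphs exist~\cite{ES63}. Let $\rho_p$ be the graph distance of the pair $p$. Let $D_p$ be the least $j\in\{0,\ldots,2m-1\}$ with $\rho_p\leq R_j$, or $D_p=2m$ if there is none. Set $\ell=\lceil n/m\rceil\leq n/4$.

For the fractional solution, take $s=1$. Let $x^h_p=\min\{1,\rho_p/R_j\}$ for $h\in[j,j+1)$ and $0\leq j<2m$, and let $x^h=0$ for $h\geq2m$. Consider $h\in[j,j+1)$ with $j<2m$. If $h<D_p-1$, then $\rho_p>R_j$ and $x^h_p=1$, so the second integral in \eqref{natural} vanishes. If $h>D_p+1$, then $j\geq1$ and $\rho_p\leq R_{j-1}$. There are at most $n\,3^{R_{j-1}}$ such pairs, and each has $x^h_p\leq R_{j-1}/R_j$. So each $j$ contributes at most $n/m^2$, and \eqref{natural} is at most $\ell+2n/m\leq3\ell$.

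Now let $U$ be any ultrametric, and partition the vertices by the relation $U_p\leq m$. We show that at least $n/4$ pairs have error at least $m$. Every edge has $D_p=0$, so we are done if $n/4$ edges are cut. Otherwise, more than $5n/4$ edges lie inside classes. Classes with at most $b$ vertices induce forests. If $N$ vertices lie in larger classes, then $5n/4<(n-N)+3N/2$, so $N>n/2$. A ball of radius $R_{2m-1}$ has fewer than $b$ vertices. So each of these $N$ vertices is in a pair with $D_p=2m$ and $U_p\leq m$, which gives at least $n/4$ such pairs. Thus $\opt\geq m\ell$, and the gap is at least $m/3$. \qed

\end{document}
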